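\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of non-tameness for transitive Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:\{0,1\}^n\to\{0,1\}$ be transitive, and let $C$ be the number of
times its value changes in unit time under stationary Bernoulli$(p)$
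resampling. We show that $\Var(f)\le16\,\E\min\{1,C/d\}$ for every integer
$d\ge1$ with $n\min\{p,1-p\}^{6d}\ge1$. Long's recent theorem on tame
transitive sequences, which settled a conjecture of Forsstr\"om, follows at
once. The proof multiplies $f$ by a survival probability and applies the
Kahn--Kalai--Linial argument to the product. The dynamics enters only through
a first-step equation and a union bound.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Noise sensitivity compares the values of a Boolean function at two correlated
inputs~\cite{BKS,GS}. Jonasson and Steif~\cite{JS} proposed following the
value along a whole trajectory of inputs and counting its changes. A sequence
of functions for which this count stays tight is noise
stable~\cite[Proposition~1.13]{JS}. Tightness is strictly stronger than noise
stability, even for increasing transitive functions, as majority~\cite{JS}
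and the examples of Galicza~\cite{Galicza} show.

The setting is as follows. Let $n$ range over an infinite set of positive
integers, let $p_n\in(0,1)$, and put
$\pi_n=\operatorname{Bernoulli}(p_n)^{\otimes n}$. Start a process
$(X_t^{(n)})_{t\ge0}$ from $\pi_n$ and give each coordinate its own rate-one
Poisson clock. When a clock rings, its coordinate is replaced by a fresh
Bernoulli$(p_n)$ bit. For $f_n:\{0,1\}^n\to\{0,1\}$, let $C_n$ be the number
of jumps of $t\mapsto f_n(X_t^{(n)})$ in $(0,1)$.

\begin{definition}[\cite{JS}]\label{def:basic}
We call $(f_n)$ \emph{tame} when
$\lim_{K\to\infty}\limsup_n\PP(C_n>K)=0$, and \emph{non-degenerate} when
$\liminf_n\Var_{\pi_n}(f_n)>0$. A permutation $\sigma$ of $[n]$ acts on the
cube by $(\sigma x)_k=x_{\sigma(k)}$. We call $f_n$ \emph{transitive} when the
permutations with $f_n\circ\sigma=f_n$ act transitively on $[n]$.
\end{definition}

Conjecture~1.21 of~\cite{JS} predicted that a non-degenerate transitive
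sequence with $\E C_n\to\infty$ cannot be tame. Forsstr\"om~\cite{F20}
disproved it for biases decaying like a power of $n$. She proposed that no
non-degenerate transitive sequence is tame if $np_n^r\to\infty$ for all $r>0$.
Long proved this for $p_n\le1/2$, in the following form.

\begin{theorem}[{Long~\cite[Theorem~1.2]{Long}}]\label{thm:main}
Put $b_n=\min\{p_n,1-p_n\}$, and assume that $nb_n^r\to\infty$ for each
$r>0$. Then every tame sequence $(f_n)$ of transitive Boolean functions
satisfies $\Var_{\pi_n}(f_n)\to0$. Hence no transitive sequence is both tame
and non-degenerate.
\end{theorem}

We give a shorter, self-contained proof. It establishes an inequality in each
fixed dimension: if $f_n$ is transitive and $d\ge1$ is an integer with
$nb_n^{6d}\ge1$, then
\begin{equation}\label{eq:main}
  \Var_{\pi_n}(f_n)\le16\,\E\min\{1,C_n/d\}.
\end{equation}

Write $R_ix$ for the random point obtained from $x$ by resampling coordinate
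$i$. The \emph{influence} of that coordinate is
$I_i(f_n)=\PP(f_n(X)\ne f_n(R_iX))$, where $X\sim\pi_n$, and the influences
sum to $\E C_n$~\cite[Proposition~1.19]{JS}. Without the truncation at $1$,
\eqref{eq:main} would therefore be a form of the Kahn--Kalai--Linial (KKL)
theorem~\cite{KKL} for transitive functions. The difficulty is that $\E C_n$
may be dominated by rare trajectories with very many changes.

Long deals with this by summing, along the trajectory, the jumps of $f_n$
times the jumps of a low-degree projection of $f_n$. He bounds the second
moment of the sum by martingale compensation and time reversal, bounds the
largest jump of the projection by hypercontractivity, and passes to the limit
by uniform integrability. The high degrees are treated separately, through
noise stability.

We instead damp the function. Kill the process with probability $1/d$ at each
change of $f_n$, and let $u(x)$ be the probability of surviving from $x$ until
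an independent exponential time. For a tame sequence and large $d$, the
product $f_nu$ is close to $f_n$. The first-step equation for $u$ shows that
$u$ has small Dirichlet energy, and that the influences of $f_n$, once
weighted by $u$, sum to at most $d$. The usual proof of the KKL theorem then
applies to $f_nu$. Of the steps in Long's proof, only Bonami's fourth-moment
inequality is still needed.

The tools have earlier sources. Survival probabilities of this kind are used
as cutoffs in Dirichlet form theory, to show that the Revuz measure of an
additive functional is smooth~\cite[Section~5.1]{FOT}. Weighting the
transitions that change $f_n$ also underlies Forsstr\"om's formula for the
moment generating function of $C_n$~\cite[Section~3]{F21}. The Fourier
estimates in Section~\ref{sec:preliminaries} are those of
Bonami~\cite{Bonami}, of~\cite{KKL} and of Talagrand~\cite{Talagrand}. What
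we add is the use of the cutoff to reduce tameness to these estimates.

The proof also recovers Long's result for \emph{regular} functions, meaning
those with $I_1=\dots=I_n$. Its increasing case is due to
Forsstr\"om~\cite[Theorem~1.4]{F21}.

\begin{corollary}[{Long~\cite[Corollary~1.4]{Long}}]\label{cor:regular}
If $\liminf_n b_n>0$, then every tame sequence $(f_n)$ of regular Boolean
functions satisfies $\Var_{\pi_n}(f_n)\to0$.
\end{corollary}

The classical estimates are proved in Section~\ref{sec:preliminaries} and the
properties of $u$ in Section~\ref{sec:survival}. They are combined in
Section~\ref{sec:proof}, which ends with a logarithmic lower bound on $C_n$
that holds with positive probability.

\section{Preliminaries}
\label{sec:preliminaries}

We drop the index $n$ when it is fixed, and set $B=9/b\ge18$. Norms and
variances of functions on the cube refer to $\pi$. The functions
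$\chi_S(x)=\prod_{i\in S}(x_i-p)/\sqrt{p(1-p)}$, $S\subseteq[n]$, are an
orthonormal basis of $L^2(\pi)$, and we write
$\widehat g(S)=\E_\pi[g\chi_S]$. The operator
\[
  D_ig(x)=g(x)-\E\,g(R_ix)
\]
is the orthogonal projection onto the span of $\{\chi_S:S\ni i\}$. In
particular, $\E_\pi D_ig=0$ and $\E_\pi[gD_ig]=\norm{D_ig}_2^2$.
Following~\cite{Talagrand}, put
\[
  H(g)=\sum_{S\ne\varnothing}\frac{\widehat g(S)^2}{|S|}.
\]
By Parseval's identity and $(s+t)^2\le2s^2+2t^2$,
\begin{equation}\label{eq:H}
  \Var(g)=\sum_{i=1}^nH(D_ig)
  \qquad\text{and}\qquad
  H(y+z)\le2\norm{y}_2^2+2H(z).
\end{equation}

For completeness we include the textbook induction for Bonami's
inequality~\cite[Section~9.1]{ODonnell}. The cubic term caused by the bias is
absorbed as in~\cite{Long}.

\begin{lemma}\label{lem:bonami}
If $P$ has degree at most $d$, then $\norm{P}_4^4\le B^d\norm{P}_2^4$.
\end{lemma}

\begin{proof}
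Induct on $n$; the cases $n=0$ and $d=0$ are trivial. Write $P=Q+\chi R$,
where $\chi=\chi_{\{n\}}$, and $Q,R$ do not depend on $x_n$ and have degrees
at most $d$ and $d-1$. We have $\E_\pi\chi=0$, $\E_\pi\chi^2=1$,
$\E_\pi\chi^4\le\max\chi^2\le1/b$, and
$4\chi^3QR^3\le2\chi^2Q^2R^2+2\chi^4R^4$. Expanding $P^4$, then using
Cauchy--Schwarz and the induction hypothesis, gives
\begin{align*}
  \E_\pi P^4
  &\le\E_\pi Q^4+8\,\E_\pi[Q^2R^2]+\tfrac3b\,\E_\pi R^4\\
  &\le B^d\Bigl(\norm{Q}_2^4+\tfrac8{\sqrt B}\norm{Q}_2^2\norm{R}_2^2
        +\tfrac13\norm{R}_2^4\Bigr)
   \le B^d\bigl(\norm{Q}_2^2+\norm{R}_2^2\bigr)^2=B^d\norm{P}_2^4.\qedhere
\end{align*}
\end{proof}

The next lemma is the splitting into low and high degrees from~\cite{KKL}.

\begin{lemma}\label{lem:kkl}
Let $d\ge1$ be an integer. If $|z|\le1$ and $m=\norm{z}_1\le d^{-2}B^{-d}$,
then $H(z)\le2m/d$.
\end{lemma}

\begin{proof}
Let $P$ be the projection of $z$ onto degrees at most $d$. By H\"older's
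inequality, $|z|\le1$ and Lemma~\ref{lem:bonami},
\[
  \norm{P}_2^2=\E_\pi[zP]\le\norm{z}_{4/3}\norm{P}_4
  \le m^{3/4}B^{d/4}\norm{P}_2.
\]
So the terms of $H(z)$ with $|S|\le d$ sum to at most
$\norm{P}_2^2\le m\sqrt{mB^d}\le m/d$. The other terms sum to at most
$\norm{z}_2^2/d\le m/d$.
\end{proof}

\section{Survival estimates}
\label{sec:survival}

Fix any Boolean function $f$ and an integer $d\ge1$. Mark each change of
$f(X_t)$ independently with probability $1/d$, and let $\tau\in(0,\infty]$ be
the time of the first mark. Let $T$ be an exponential time of mean one,
independent of the process and the marks. Define
\[
  u(x)=\PP(T<\tau\mid X_0=x),\qquad
  w_i(x)=\E\bigl[\,|f(x)-f(R_ix)|\,u(R_ix)\bigr].
\]
Both functions take values in $[0,1]$. Put
\[
  \delta=\E_\pi[1-u]=\PP(\tau\le T),\qquad m_i=\E_\pi w_i.
\]
Thus $m_i$ is the influence of coordinate $i$, weighted by $u$.

\begin{lemma}\label{lem:survival}
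We have
\begin{equation}\label{eq:survival}
  \sum_{i=1}^nm_i=d\delta,\qquad
  \sum_{i=1}^n\norm{D_iu}_2^2\le\delta,\qquad
  \delta\le2\,\E\min\{1,C/d\}.
\end{equation}
\end{lemma}

\begin{proof}
Start from $x$ and condition on which of the $n+1$ rate-one clocks rings
first, counting $T$ as one of them. If it is $T$, then $T<\tau$. If it is the
clock of coordinate $i$, the process moves to $R_ix$. This move is marked with
probability $|f(x)-f(R_ix)|/d$, and if it is unmarked everything starts
afresh. Hence
\[
  (n+1)u(x)=1+\sum_{i=1}^n
  \E\Bigl[\Bigl(1-\frac{|f(x)-f(R_ix)|}{d}\Bigr)u(R_ix)\Bigr],
\]
that is,
\begin{equation}\label{eq:first-step}
  \sum_{i=1}^nD_iu+\frac1d\sum_{i=1}^nw_i=1-u.
\end{equation}
Integrating \eqref{eq:first-step} against $\pi$ gives the first assertion.
Multiplying it by $u$ before integrating, and discarding the terms
$uw_i\ge0$, gives
$\sum_i\norm{D_iu}_2^2\le\E_\pi[u(1-u)]\le\delta$.

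If $\tau\le T$, then for some integer $k\ge0$ we have $T\ge k$ and there is a
mark in $[k,k+1)$. These two events are independent. The first has probability
$e^{-k}$. By stationarity and a union bound over the changes, the second has
probability at most $\E\min\{1,C/d\}$. Since $\sum_{k\ge0}e^{-k}<2$, the third
assertion follows.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

Both results come from one criterion, which assumes no symmetry.

\begin{theorem}\label{thm:criterion}
In the notation of Section~\ref{sec:survival}, if
$\max_im_i\le d^{-2}B^{-d}$, then
\[
  \Var(f)\le8\delta\le16\,\E\min\{1,C/d\}.
\]
\end{theorem}

\begin{proof}
The product rule for $D_i$ reads
\[
  D_i(fu)=fD_iu+z_i,\qquad
  z_i(x)=\E\bigl[(f(x)-f(R_ix))\,u(R_ix)\bigr].
\]
As $f$ is Boolean, $f(x)-f(R_ix)$ has a fixed sign for each $x$, so
$|z_i|=w_i$. Lemma~\ref{lem:kkl} gives $H(z_i)\le2m_i/d$. By \eqref{eq:H} and
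\eqref{eq:survival},
\[
  \Var(fu)\le2\sum_i\norm{D_iu}_2^2+\frac4d\sum_im_i\le6\delta.
\]
Since $0\le fu\le f\le1$, we also have
\[
  \Var(f)-\Var(fu)\le\E_\pi[f^2(1-u^2)]\le2\delta.
\]
Adding the two bounds gives $\Var(f)\le8\delta$, and \eqref{eq:survival}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be transitive and suppose that $nb^{6d}\ge1$. The dynamics commutes
with permutations of the coordinates. So if $f\circ\sigma=f$, then
$u\circ\sigma=u$ and $w_i\circ\sigma=w_{\sigma(i)}$. The $m_i$ are therefore
all equal, and \eqref{eq:survival} gives $m_i\le d/n$. Using $d^3\le3^d$ and
$b\le1/2$, we have
\[
  d^3B^d\le(27/b)^d\le b^{-6d}\le n.
\]
Hence $m_i\le d^{-2}B^{-d}$, and Theorem~\ref{thm:criterion} proves
\eqref{eq:main}.

Now let $(f_n)$ be tame and transitive. For each fixed $d$, the hypothesis on
$b_n$ makes \eqref{eq:main} valid for all large $n$. Also
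$\E\min\{1,C_n/d\}\le K/d+\PP(C_n>K)$ for every $K>0$, so tameness gives
\begin{equation}\label{eq:tame}
  \lim_{d\to\infty}\limsup_n\E\min\{1,C_n/d\}=0.
\end{equation}
Together, \eqref{eq:main} and \eqref{eq:tame} show that
$\Var_{\pi_n}(f_n)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Since $R_iX\sim\pi$ when $X\sim\pi$, the definition of $w_i$ gives
$m_i\le I_i(f)\le m_i+\delta$. Average the upper bound over $i$. By regularity
and \eqref{eq:survival},
\[
  I_1(f_n)\le d/n+2\,\E\min\{1,C_n/d\}\qquad\text{for every }d,
\]
so $I_1(f_n)\to0$ by \eqref{eq:tame}. Now fix $d$. We have
$\max_im_i\le I_1(f_n)\to0$, while $B$ stays bounded, so
Theorem~\ref{thm:criterion} applies for all large $n$. Another use of
\eqref{eq:tame} concludes the proof.
\end{proof}

\subsection{A logarithmic lower bound}

Long's tail bound~\cite[Proposition~4.2]{Long} assumes that $f$ has Fourier
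mass at low degrees. Inequality \eqref{eq:main} gives one that depends on $f$
only through its variance.

\begin{proposition}\label{prop:tail}
Let $f$ be transitive, let $V=\Var(f)$, and suppose that
$d=\lfloor\log n/(6\log(1/b))\rfloor$ is at least $1$. Then
\[
  \PP(C>dV/32)\ge V/32.
\]
\end{proposition}

\begin{proof}
We have $nb^{6d}\ge1$, so \eqref{eq:main} gives
$V/16\le\E\min\{1,C/d\}\le V/32+\PP(C>dV/32)$.
\end{proof}

\begin{remark}
The tribes function shows that the order $\log n/\log(1/b)$ is optimal. Let
$p\le1/2$, split $n=k\lceil p^{-k}\rceil$ coordinates into blocks of size $k$,
and let $f$ indicate that some block consists entirely of ones. Then $f$ is
transitive and $1/8\le\pi(f=0)\le1/e$. Each influence is at most $2p^k$, so
$\E C\le3k\le3\log n/\log(1/p)$. By Markov's inequality, $C$ is unlikely to
exceed a large multiple of this quantity.
\end{remark}

\end{document}
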